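\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\xc}{\mathsf{xc}}
\newcommand{\nrank}{\mathsf{rk}_+}
\newcommand{\PM}{P_{MAT}}

\title{An Elementary Lower Bound for Approximating\\ the Matching Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Sinha's theorem: for $\frac2n\le\eps\le1$, every polytope that approximates the $n$-vertex matching polytope within a factor $1+\eps$ has extension complexity at least $\binom{n}{\lceil\alpha/\eps\rceil}$, where $\alpha>0$ is an absolute constant. The bound has the optimal form $(\eps n)^{\Theta(1/\eps)}$ and includes Rothvo{\ss}'s exponential lower bound. The original proof combines a direct-sum argument with a delicate entropy analysis. Ours consists of an inequality about the edges of a five-cycle and two applications of the standard bound on the expected maximum of finitely many random variables.
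\end{abstract}

\section{Introduction}

A polytope with many facets may still be the projection of a polytope with few. If $K$ is the image of a polytope $Q$ under a linear map, then $Q$ is called an \emph{extended formulation} of $K$. The least number of facets of such a $Q$ is the \emph{extension complexity} $\xc(K)$. Yannakakis \cite{Y91} identified this quantity with the non-negative rank of a matrix, and asked how large it is for matchings.

The matching polytope $\PM$ is the convex hull of the indicator vectors of the matchings in the complete graph on $[n]=\{1,\dots,n\}$. Edmonds \cite{E65} showed that it is cut out by non-negativity, the degree constraints, and the inequalities
\[
\sum_{e\in E(U)}x_e\le\frac{|U|-1}{2}\qquad(U\subseteq[n],\ |U|\text{ odd}),
\]
where $E(U)$ is the set of edges inside $U$. Rothvo{\ss} \cite{R17} proved that $\xc(\PM)=2^{\Omega(n)}$.

Approximation is cheaper. The degree constraints imply the inequality for $U$ up to a factor $|U|/(|U|-1)$. So for $\frac2n\le\eps\le1$, keeping only the sets with $|U|\le1+1/\eps$ gives a polytope between $\PM$ and $(1+\eps)\PM$ with $(\eps n)^{O(1/\eps)}$ facets. The work of Rothvo{\ss} and of Braun and Pokutta \cite{BP15} gave a lower bound of $2^{\Omega(1/\eps)}$ for all such polytopes, and Sinha closed the gap.

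\begin{theorem}[\cite{S18}]\label{thm:mat}
There is an absolute constant $0<\alpha<1$ such that, whenever $\frac2n\le\eps\le1$ and $K$ is a polytope with $\PM\subseteq K\subseteq(1+\eps)\PM$,
\[
\xc(K)\ge\binom{n}{\lceil\alpha/\eps\rceil}.
\]
\end{theorem}

The rounding is left implicit in \cite{S18}. We round up, which gives the stronger statement.

\subsection{Our Results}

We give an elementary proof of Theorem \ref{thm:mat} for the whole range of $\eps$. It uses no earlier lower bound and no information theory. The theorem will follow from an explicit estimate for the non-negative rank, denoted $\nrank$.

\begin{theorem}\label{thm:rank}
Let $1\le k\le m$ and $n\ge4m+1$ be integers, and let $0\le\beta<1$. Let $S$ be the matrix with a row for each $U\subseteq[n]$ of size $2k+3$, a column for each matching $M$ on $[n]$, and entries
\begin{equation}\label{eq:slack}
S(U,M)=2k+2+\beta-2|M\cap E(U)|.
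\end{equation}
Then
\[
\nrank(S)\ge e^{-k}\left(\frac mk\right)^{(1-\beta)k/40}.
\]
\end{theorem}

The argument in \cite{S18} needs a sufficiently small $\beta$, while ours works for every $\beta<1$. Some such restriction is necessary: at $\beta=1$ the entry counts the vertices of $U$ that are not matched inside $U$, so the non-negative rank is $O(n^2)$. We have not optimized the constants.

\subsection{Other Related Work}

The closest work is \cite{S18}, and we know of no other proof of Theorem \ref{thm:mat} in its full range. We keep several ideas from that paper and its predecessors. Rothvo{\ss} \cite{R17} introduced the comparison of entries with different slack through a random partition, with an intersecting family as the combinatorial obstruction. Braun and Pokutta \cite{BP15} recast his argument in terms of information, and obtained $2^{\Omega(n)}$ for every fixed $\beta<1$ when all odd sets are allowed. Sinha compared the same three slack values as we do, using an intersecting family on five points. He also brought in the principle behind lower bounds for lopsided disjointness \cite{P11,NR15}: a small set that is well spread seldom meets the few coordinates on which a large set is biased. His paper contains a separate theorem on lopsided unique disjointness, which we neither use nor reprove.

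Our analytic tools are standard. Conditioning on auxiliary randomness so that rows and columns become independent goes back to lower bounds for disjointness \cite{R92,BJKS04}. Lemma \ref{lem:max} is the usual maximal inequality \cite[Chapter 2]{BLM13}, and its use in Lemma \ref{lem:main}(b) is a form of the level-one inequality for Boolean functions \cite[Chapter 5]{O14}.

For semidefinite formulations, a recent manuscript \cite{OAI26} proves that the shifted matching matrix, with all odd sets as rows, has positive semidefinite rank $2^{\Omega(n)}$. That result concerns a stronger model and needs much more machinery. As stated, it does not give the factor $\log(\eps n)$ in the exponent of Theorem \ref{thm:mat}.

\subsection{Organization}

Section \ref{sec:overview} explains the idea. Section \ref{sec:slack} deduces Theorem \ref{thm:mat} from Theorem \ref{thm:rank}, and Section \ref{sec:prelim} collects three elementary facts. Section \ref{sec:rank} proves Theorem \ref{thm:rank} from one technical lemma, whose proof is in Section \ref{sec:main}.

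\section{Overview of Techniques}\label{sec:overview}

Suppose that $S(U,M)=\sum_{j=1}^r f_j(U)g_j(M)$ with non-negative factors. Let $U$ consist of the vertices of a five-cycle $C$ and the endpoints of $k-1$ edges of $M$ that lie away from $C$. According as $M$ uses zero, one or two edges of $C$, the slack is $4+\beta$, $2+\beta$ or $\beta$.

Imagine that each term of the factorization treated each edge $a$ of $C$ in one of two ways: either it vanishes whenever $a\in M$, or it does not notice whether $a\in M$. Let $\Lambda$ be the set of unnoticed edges, and let $p$ be the number of disjoint pairs in $\Lambda$. Any three edges of a five-cycle include a disjoint pair, so $|\Lambda|\le2+p$. Weight this inequality by the value of the term when $M$ uses no edge of $C$, and sum over the terms. The result is
\[
5(2+\beta)\le2(4+\beta)+5\beta,
\]
which is false for $\beta<1$.

We show that this picture is correct on average unless $r$ is large. Call $a$ \emph{heavy} for a term if $f_j$ drops by a large factor when the endpoints of $a$ are replaced in $U$ by those of another random edge, and \emph{light} otherwise. Heavy edges carry little weight, because few edges can be heavy and $a$ is hidden among the many edges from which $U$ is built. Light edges go unnoticed, because $a$ is also hidden among many edges that are present in $M$ independently with probability $\frac12$, and $g_j$ cannot be sensitive to most of them.

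Two features keep the proof short. First, heaviness depends only on the row factor. One estimate therefore compares slack $2+\beta$ with both $4+\beta$ and $\beta$, whereas \cite{S18} needs a separate argument and several exceptional events for the second comparison. Second, $S$ is constant on the support of each product distribution that we use. A sum of errors over the $r$ terms is then bounded by a maximum of $r$ random variables. This replaces both the direct sum and the entropy lemma of \cite{S18}.

\section{Slack Matrices and Non-Negative Rank}\label{sec:slack}

The \emph{non-negative rank} of $S$ is the least $r$ for which $S(U,M)=\sum_{j=1}^r f_j(U)g_j(M)$ with all $f_j,g_j\ge0$. We need the easy direction of the factorization theorem \cite{Y91,BFPS15}. Its proof is recalled in Appendix \ref{sec:app}.

\begin{prop}\label{prop:fact}
If $K$ is a polytope with $\PM\subseteq K\subseteq(1+\eps)\PM$ and $\eps(2k+2)\le\beta$, then the matrix \eqref{eq:slack} satisfies $\nrank(S)\le\xc(K)+1$.
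\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:mat} from Theorem \ref{thm:rank}]
Let $\alpha=(2e^{161}\cdot1280^2)^{-1}$ and $s=\lceil\alpha/\eps\rceil$. An extended formulation of $K$ has dimension at least $\binom n2$, and hence at least $\binom n2+1\ge n$ facets. This settles the case $s=1$.

Otherwise $s\le2\alpha/\eps$, so $n/s\ge1/\alpha$. Take $\beta=\frac12$, $k=160s$ and $m=\lfloor(n-1)/4\rfloor\ge n/8$. Then $\eps(2k+2)\le1280\alpha\le\beta$ and $m/k\ge n/(1280s)\ge1$. Proposition \ref{prop:fact} and Theorem \ref{thm:rank} give
\[
\xc(K)+1\ge e^{-160s}\left(\frac{n}{1280s}\right)^{2s}
=\left(2e\alpha\,\frac{n^2}{s^2}\right)^{s}
\ge\left(\frac{2en}{s}\right)^s\ge2\binom ns.\qedhere
\]
\end{proof}

\section{Notation and Preliminaries}\label{sec:prelim}

Edges are two-element sets. For a set $N$ of edges, $V(N)$ is the set of their endpoints and $N+a$ means $N\cup\{a\}$. If $G$ is a function on matchings, we abbreviate $G(\{a\})$ to $G(a)$. All probability spaces are finite.

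\subsection{A Maximal Inequality}

\begin{lemma}\label{lem:max}
Let $w_1,\dots,w_r$ be non-negative random variables whose sum is a constant $\sigma$. Let $\lambda>0$, and let $Z_1,\dots,Z_r$ be random variables on the same space with $\BE e^{\lambda Z_j}\le e^k$ for all $j$. Then
\[
\BE\sum_j w_jZ_j\le\frac{\sigma(k+\ln r)}{\lambda}.
\]
\end{lemma}

\begin{proof}
Pointwise, $\lambda\sum_jw_jZ_j\le\sigma\max_j\lambda Z_j\le\sigma\ln\sum_je^{\lambda Z_j}$. Take expectations and use the concavity of the logarithm.
\end{proof}

\begin{prop}\label{prop:moment}
Let $X$ be a uniform $k$-subset of an $m$-element set, let $L\ge1$, and let $H$ be a fixed subset of size at most $m/L$. Then $\BE L^{|X\cap H|}\le e^k$.
\end{prop}

\begin{proof}
Since $\BP[I\subseteq X]\le(k/m)^{|I|}$ for every $I$,
\[
\BE L^{|X\cap H|}=\sum_{I\subseteq H}(L-1)^{|I|}\,\BP[I\subseteq X]\le\left(1+\frac{Lk}{m}\right)^{|H|}\le e^k.\qedhere
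\]
\end{proof}

\subsection{The Five-Cycle}

Let $C$ be the edge set of a five-cycle. It contains five matchings of size two. For $a\in C$, let $\mathcal N_a$ be the set of matchings in $C$ that avoid both endpoints of $a$. There are three of these: the empty matching and two single edges.

\begin{lemma}\label{lem:cycle}
Let $G$ be a non-negative function on the matchings $N\subseteq C$, and let $\Lambda\subseteq C$. Then
\[
\sum_{a\in\Lambda}G(a)\le2G(\varnothing)+\sum_{|N|=2}G(N)+6\Delta,
\qquad\text{where }\ \Delta=\sum_{a\in\Lambda}\sum_{N\in\mathcal N_a}|G(N+a)-G(N)|.
\]
\end{lemma}

\begin{proof}
Let $p\le5$ be the number of matchings of size two contained in $\Lambda$. Deleting an edge from each of them leaves pairwise intersecting edges of $C$, of which there are at most two. So $|\Lambda|\le2+p$, and
\[
\sum_{a\in\Lambda}G(a)\le|\Lambda|\,G(\varnothing)+\Delta\le2G(\varnothing)+p\,G(\varnothing)+\Delta.
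\]
Each of the $p$ matchings $\{a,b\}$ satisfies $G(\varnothing)\le G(\{a,b\})+\Delta$, by the triangle inequality through $G(a)$. Hence $p\,G(\varnothing)\le\sum_{|N|=2}G(N)+5\Delta$.
\end{proof}

\section{Lower Bound on Non-negative Rank}\label{sec:rank}

We now prove Theorem \ref{thm:rank}. Put $t=m/k$. If $t\le e^{40}$, the claimed bound is at most $1$, and it holds because $S\ne0$. So assume $t>e^{40}$. Fix a non-negative factorization $S(U,M)=\sum_{j=1}^rf_j(U)g_j(M)$, and set
\[
L=t^{1/4},\qquad\rho=1+\frac{\ln r}{k}.
\]

A \emph{frame} consists of five distinct vertices $v_1,\dots,v_5$ and two matchings $W$ and $D$ of $m-1$ edges each, such that $A=\{v_1,\dots,v_5\}$, $V(W)$ and $V(D)$ are pairwise disjoint. Frames exist because $n\ge4m+1$. Choose one uniformly at random, and let $C=\{v_1v_2,v_2v_3,\dots,v_5v_1\}$. For an edge $a\in C$ and a matching $N\subseteq C$, define the following functions of the frame:
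\begin{align*}
F_j&=\BE_X\,f_j\big(A\cup V(X)\big),&&X\text{ a uniform $(k-1)$-subset of }W,\\
F_j^a&=\BE_X\,f_j\big((A\setminus a)\cup V(X)\big),&&X\text{ a uniform $k$-subset of }W,\\
G_j(N)&=\BE_Y\,g_j(N\cup W\cup Y),&&Y\text{ a uniform subset of }D.
\end{align*}
The arguments of $f_j$ all have size $2k+3$. Exactly $k-1+|N|$ edges of $N\cup W\cup Y$ lie inside the set $A\cup V(X)$ of the first line. So for every frame,
\begin{equation}\label{eq:values}
\sum_jF_jG_j(N)=4+\beta-2|N|.
\end{equation}

Say that $a$ is \emph{heavy for $j$} if $F_j>2LF_j^a$, and \emph{light for $j$} otherwise. In the following main technical lemma, $a$ and $N$ are specified by their positions on the cycle, and the expectations are over the frame.

\begin{lemma}\label{lem:main}
For every $a\in C$ and $N\in\mathcal N_a$,
\begin{align}
\BE\sum_{j:\ a\text{ heavy for }j}F_jG_j(a)&\le\frac{3\rho}{\ln L},\tag{a}\\
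\BE\sum_jF_j^a\,\big|G_j(N+a)-G_j(N)\big|&\le\frac{6\rho}{L^2}.\tag{b}
\end{align}
\end{lemma}

We first use the lemma to finish the proof.

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Fix a frame and an index $j$. Apply Lemma \ref{lem:cycle} to $G_j$, with $\Lambda$ the set of edges that are light for $j$. Multiply by $F_j$, use $F_j\le2LF_j^a$ for $a\in\Lambda$ in the error term, and add the heavy edges to both sides. This gives
\begin{align*}
\sum_{a\in C}F_jG_j(a)\le{}&2F_jG_j(\varnothing)+\sum_{|N|=2}F_jG_j(N)+\sum_{a\text{ heavy for }j}F_jG_j(a)\\
&+12L\sum_{a\in C}\sum_{N\in\mathcal N_a}F_j^a\,\big|G_j(N+a)-G_j(N)\big|.
\end{align*}
Now sum over $j$ and average over the frame. There are five edges $a$ and fifteen pairs $(a,N)$, so \eqref{eq:values} and Lemma \ref{lem:main} yield
\[
5(2+\beta)\le2(4+\beta)+5\beta+\frac{15\rho}{\ln L}+\frac{1080\rho}{L}.
\]
Since $L>e^{10}$, we have $1080/L\le1/\ln L$. Therefore $2(1-\beta)\le16\rho/\ln L=64\rho/\ln t$. In particular $1+(\ln r)/k\ge(1-\beta)(\ln t)/40$, which is the claimed bound.
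\end{proof}

\section{Proof of Main Technical Lemma (Lemma \ref{lem:main})}\label{sec:main}

By cyclic symmetry we may take $a=v_4v_5$. Write $T=\{v_1,v_2,v_3\}$. In part (a) we hide $a$ among the edges of $W$, and in part (b) among the edges of $D$. In each case we prove the bound for every outcome of the conditioning.

\begin{proof}[Proof of (a)]
Condition on $v_1,v_2,v_3$, on $D$, and on the $m$-edge matching $W'=W+a$. Then $a$ is uniform in $W'$, and the numbers $\gamma_j=G_j(a)=\BE_Y\,g_j(W'\cup Y)$ are fixed. Let $X$ be a uniform $k$-subset of $W'$, and put $\phi_j=f_j(T\cup V(X))$. When $a$ is the edge $b\in W'$,
\[
F_j=\BE[\phi_j\mid b\in X]\qquad\text{and}\qquad F_j^a=\BE[\phi_j\mid b\notin X].
\]
So $a$ is heavy for $j$ exactly when it lies in the fixed set
\[
H_j=\big\{b\in W':\ \BE[\phi_j\mid b\in X]>2L\,\BE[\phi_j\mid b\notin X]\big\}.
\]

This set is small. Indeed, $\BP[b\in X]=1/t\le1/(2L)$, so every $b\in H_j$ satisfies
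\[
\BE\phi_j\le\frac1{2L}\,\BE[\phi_j\mid b\in X]+\BE[\phi_j\mid b\notin X]<\frac1L\,\BE[\phi_j\mid b\in X].
\]
The average of $\BE[\phi_j\mid b\in X]$ over all $b\in W'$ is $\BE\phi_j$. Markov's inequality therefore gives $|H_j|\le m/L$, and Proposition \ref{prop:moment} gives $\BE L^{|X\cap H_j|}\le e^k$.

As $\BP[b\in X]=k/m$, the quantity to be bounded is
\[
\frac1m\sum_j\sum_{b\in H_j}\gamma_j\,\BE[\phi_j\mid b\in X]=\frac1k\,\BE\sum_j\gamma_j\phi_j\,|X\cap H_j|.
\]
For every $X$, the weights $w_j=\gamma_j\phi_j$ add up to $\BE_Y\,S(T\cup V(X),W'\cup Y)=2+\beta\le3$. Lemma \ref{lem:max}, with $Z_j=|X\cap H_j|$ and $\lambda=\ln L$, bounds the right side by $3(k+\ln r)/(k\ln L)=3\rho/\ln L$.
\end{proof}

\begin{proof}[Proof of (b)]
Condition on $v_1,v_2,v_3$, on $W$, and on the $m$-edge matching $D'=D+a$. Then $a$ is uniform in $D'$, while the matching $N\subseteq E(T)$ and the numbers $F_j^a$ are fixed. Let $Y$ be a uniform subset of $D'$, and put $\psi_j=g_j(N\cup W\cup Y)$. For $b\in D'$, let $\chi_b=1$ if $b\in Y$ and $\chi_b=-1$ otherwise. When $a$ is the edge $b$,
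\[
G_j(N+a)-G_j(N)=\BE[\psi_j\mid b\in Y]-\BE[\psi_j\mid b\notin Y]=2\,\BE[\psi_j\chi_b].
\]
Choose fixed signs $s_{jb}\in\{-1,1\}$ with $|\BE[\psi_j\chi_b]|=s_{jb}\,\BE[\psi_j\chi_b]$, and let $Z_j=\sum_{b\in D'}s_{jb}\chi_b$. This is a sum of $m$ independent uniform signs. So for $\lambda=1/\sqrt t$,
\[
\BE e^{\lambda Z_j}=(\cosh\lambda)^m\le e^{\lambda^2m/2}\le e^k.
\]

The quantity to be bounded is
\[
\frac2m\sum_j\sum_{b\in D'}F_j^a\,\big|\BE[\psi_j\chi_b]\big|=\frac2m\,\BE\sum_jF_j^a\psi_j\,Z_j.
\]
For every $Y$, the weights $w_j=F_j^a\psi_j$ add up to $\BE_X\,S(T\cup V(X),N\cup W\cup Y)=2+\beta-2|N|\le3$, where $X$ is a uniform $k$-subset of $W$. Lemma \ref{lem:max} bounds the right side by $6\sqrt t\,(k+\ln r)/m=6\rho/\sqrt t=6\rho/L^2$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:fact}}\label{sec:app}

Let $K=\pi(Q)$, where $\pi$ is linear and $Q$ has $q=\xc(K)$ facets. Within its affine hull, $Q$ is defined by inequalities $h_1,\dots,h_q\ge0$ with each $h_j$ affine. Put $h_0=1$.

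A set $U$ of size $2k+3$ contains at most $k+1$ edges of any matching. Since $K\subseteq(1+\eps)\PM$ and $\eps(2k+2)\le\beta$, the affine function
\[
y\longmapsto2k+2+\beta-2\sum_{b\in E(U)}\pi(y)_b
\]
is non-negative on $Q$. By Farkas' lemma it agrees on $Q$ with $\sum_{j=0}^qf_j(U)h_j(y)$ for some coefficients $f_j(U)\ge0$. Since $\PM\subseteq K$, the indicator vector of each matching $M$ equals $\pi(y_M)$ for some $y_M\in Q$. Evaluating at $y_M$ gives $S(U,M)=\sum_{j=0}^qf_j(U)h_j(y_M)$, a non-negative factorization with $q+1$ terms. \qed

\end{document}
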